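\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[Alternating exclusion process and Cauchy determinant]{Relating the alternating exclusion process to the Cauchy determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the current in the simple exclusion process is known exactly for step and for Bernoulli initial data. For the alternating configuration it has been an open problem, except when all jumps go in one direction. We determine this distribution at every finite time, for the partially asymmetric as well as the symmetric process. We first solve the stochastic six-vertex model with alternating boundary data by a finite Pfaffian. A perturbation of rank one turns the square of this Pfaffian into a deformed Cauchy determinant, whose limit is a scalar Fredholm determinant on an interval. For the symmetric process we deduce the explicit quenched large deviation function at half filling predicted by Derrida and Gerschenfeld.
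\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The simple exclusion process is a basic model of transport in one dimension. Particles on $\Z$ jump to the right at rate $1+\kappa$ and to the left at rate $1-\kappa$, and jumps onto occupied sites are suppressed. Throughout,
\begin{equation}
0\le\kappa<1,\qquad q=\frac{1-\kappa}{1+\kappa},\qquad \theta=\sqrt{1-\kappa^2}.
\end{equation}
The central observable is the current $N_t$, the net number of particles that have crossed from site $0$ to site $1$ by time $t$. Its fluctuations remember the initial state for all times. Hence each of the three standard initial states (step, Bernoulli and alternating) poses a separate problem.

Two of these problems are solved. For the step, Tracy and Widom found a Fredholm determinant~\cite{TW}. Bernoulli data were treated in Refs.~\cite{DG1,IMaS} for $\kappa=0$ and in Ref.~\cite{Ag18} for $\kappa>0$. The alternating state, also called the flat or N\'eel state, is well understood in the totally asymmetric case $\kappa=1$, where the process is determinantal~\cite{Sa,BFPS}.

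For $0<\kappa<1$ the long time limit is known to be the GOE Tracy--Widom law~\cite{QS,ACH}, by arguments which give no formula at finite time. Building on Refs.~\cite{Lee,CLD,OQR16}, Ortmann, Quastel and Remenik~\cite{OQR17} computed the moments of $q^{N_t}$ and summed them to a Fredholm Pfaffian. The function of $N_t$ which they average is unbounded, and the situation is described in Ref.~\cite{BZ} as follows: \textit{``for a different $q$-deformation of the Laplace transform a Fredholm Pfaffian appears, but the pitfall of this new deformation is that it does not determine the distribution of the height function.''}

For $\kappa=0$ the alternating state is the simplest case of the \emph{quenched} problem, in which the initial configuration does not fluctuate. A large deviation principle holds with a variational rate function~\cite{SV}. Derrida and Gerschenfeld~\cite{DG2} argued from macroscopic fluctuation theory that, at density $1/2$, the quenched cumulant generating function is $1/\sqrt2$ times the one for Bernoulli data. We know of no microscopic derivation of this relation.

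Here we solve the problem in both regimes. We allow a family of initial states: each pair of sites $\{2j-1,2j\}$ holds one particle, which sits at $2j-1$ with probability $\rho$, independently for different $j$. The values $\rho=0,1$ give the two alternating configurations. The observables are solutions of
\begin{equation}\label{rec}
(1+\kappa)\bigl(f(m+1)-f(m)\bigr)-(1-\kappa)\bigl(f(m)-f(m-1)\bigr)=\lambda q^{2m}f(m),\qquad f(0)=1,
\end{equation}
with $m\in\Z$ and $\lambda\in\mathbb C$. Our main result, theorem~\ref{thm:main}, reads
\[
\bigl(\E f(N_t)\bigr)^2=\det(1+K)_{L^2(0,2t)},
\]
where $K$ is an explicit scalar kernel independent of $t$. For $\kappa=0$ the exponentials solve Eq.~\eqref{rec}. For $\kappa>0$ a solution is proportional to the distribution function of an explicit random variable. In both cases the law of $N_t$ follows.

The passage to a determinant is taken from Forrester and Kieburg~\cite{FK}, who extended an observation of Ref.~\cite{BGS} to show that squares of Bures partition functions are partition functions of the Cauchy two-matrix model. Their argument rests on two facts. For an antisymmetric matrix $M$ of even order and any vector $v$,
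\begin{equation}\label{rankone}
\det(M+vv^T)=(\Pf M)^2,
\end{equation}
because the adjugate of $M$ is antisymmetric. Moreover, adding $1$ to Schur's kernel $(b-a)/(a+b)$ produces the Cauchy kernel $2b/(a+b)$. We show that the alternating process is governed by a deformation of Schur's kernel, so that this argument applies. The square, together with the doubled time $2t$, accounts for the factor $1/\sqrt2$.

Other ingredients also have precedents. Our interpolation argument is of the Izergin--Korepin type, used for Pfaffians by Kuperberg~\cite{Ku}. Related Pfaffians solve the exclusion process on a half-line~\cite{BBCW}, and random shifts like ours occur in Refs.~\cite{IMuS,He}. The function averaged in Ref.~\cite{OQR17} turns out to be, up to normalization, an unbounded solution of Eq.~\eqref{rec}. In hindsight, for $\kappa>0$ and alternating data, the bounded solution could therefore be reached by combining two of their Pfaffians. This seems to have gone unnoticed, and we make no use of their formula.

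Section~\ref{sec:recall} recalls the stochastic six-vertex model. The Pfaffian, the determinant and the distribution of the current are given in section~\ref{sec:relation}. The long time limit of the symmetric process is the subject of section~\ref{sec:limit}, and section~\ref{sec:outlook} contains a discussion. The longer proofs are collected in the appendices.

\section{Recalling the stochastic six-vertex model}\label{sec:recall}

We use the model of Refs.~\cite{GS,BCG} in its height representation, on a triangle whose base carries the initial state.

\subsection{Setting of the model}\label{subsec:setting}

Define
\begin{gather}
Q(a,b)=ab+a+b+\kappa^2=(a+1)(b+1)-\theta^2,\qquad p(a,b)=\frac{a+b}{Q(a,b)},\label{Qp}\\
\ell_+(a)=(1-\rho)a+1+\kappa\rho,\qquad \ell_-(a)=\rho a+1-\kappa+\kappa\rho,\\
P_\pm(a)=\frac{(a\pm\kappa)\ell_\pm(a)}{Q(a,a)}.\label{Ppm}
\end{gather}
Then $P_++P_-=1$. With $D=(1-\kappa)(1-\rho)^2-(1+\kappa)\rho^2$, comparison of coefficients gives
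\begin{align}
1-(1\pm\kappa)p(a,b)&=(a\mp\kappa)(b\mp\kappa)/Q(a,b),\label{id1}\\
(1+\kappa)(a+\kappa)(b+\kappa)-(1-\kappa)(a-\kappa)(b-\kappa)&=2\kappa\,Q(a,b),\label{id2}\\
(1-\kappa)\ell_+(a)\ell_+(b)-(1+\kappa)\ell_-(a)\ell_-(b)&=D\,Q(a,b),\label{id3}\\
\ell_+(a)\ell_-(b)-\ell_-(a)\ell_+(b)&=D\,(a-b).\label{id4}
\end{align}

Given $a_1,\dots,a_n$, set $H_{i,i-1}=0$ for $1\le i\le n+1$, and let $H_{i,i}=\pm1$ independently with probabilities $P_\pm(a_i)$. The heights $H_{i,j}$ with $i<j$ are generated in order of increasing $j-i$. If
\[
H_{i,j-1}=H_{i+1,j}=H_{i+1,j-1}\pm1,
\]
then $H_{i,j}=H_{i+1,j-1}\pm2$ with probability $(1\pm\kappa)p(a_i,a_j)$. In all other cases $H_{i,j}=H_{i+1,j-1}$. We study the height $H_{1,n}$ at the apex.

The weights are probabilities when $a_i>\kappa$ and $0\le\rho\le1$. For other parameters we read expectations as finite weighted sums, which are rational functions. For example, $a_i=a$ and $\rho=-(1-\kappa)/(a+\kappa)$ give $P_-(a)=0$. This is the homogeneous six-vertex model with strictly alternating boundary data.

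\subsection{Exchange relations}\label{subsec:exchange}

Place $H_{i,j}$ at the position $i+j-1$. The base is then a path with $2n$ steps $\pm1$, which we label $(-a_1,a_1,\dots,-a_n,a_n)$. Let $L_x$ be the Markov generator that raises a local minimum at $x$ by $2$ at rate $1+\kappa$ and lowers a local maximum at $x$ by $2$ at rate $1-\kappa$. To \emph{exchange} the labels $X,Y$ to the left and right of $x$ means to swap them and to apply $1+p(X,-Y)L_x$ to the signed distribution of the path. The triangle is the sequence of exchanges leading to $(-a_1,\dots,-a_n,a_1,\dots,a_n)$, and $H_{1,n}$ is the final central height.

The generators satisfy the Temperley--Lieb relations $L_x^2=-2L_x$ and $L_xL_{x\pm1}L_x=\theta^2L_x$, and they commute at distance two or more. The numbers $p_1=p(X,-Y)$, $p_2=p(Y,-Z)$ and $p_3=p(X,-Z)$ obey
\[
p_1+p_2-2p_1p_2+\theta^2p_1p_2p_3=p_3.
\]
This gives the Yang--Baxter equation. For $Z=X$ it shows that exchanging twice is the identity. Hence the operator belonging to a rearrangement of generic labels does not depend on the exchanges chosen to realize it.

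The weights~\eqref{Ppm} are a stochastic form of the diagonal solution of the reflection equation~\cite{Sk}. We check this equation in appendix~\ref{app:sym} and obtain the following symmetry.

\begin{proposition}\label{prop:sym}
The distribution of $H_{1,n}$ is symmetric in $a_1,\dots,a_n$.
\end{proposition}

\subsection{The exclusion process as a limit}\label{subsec:asep}

Encode the occupation numbers $\eta_t(x)$ by $h_t(x)-h_t(x-1)=1-2\eta_t(x)$ and $h_t(0)=2N_t$. The exclusion process then has the generator $\sum_xL_x$. Initially $h_0(x)=0$ at even $x$, while at odd $x$ the heights are $+1$ and $-1$ with probabilities $1-\rho$ and $\rho$.

Take $n$ even and $a_i=n/t$ for all $i$. Then
\begin{equation}\label{conv}
\lim_{n\to\infty}\E f(H_{1,n}/2)=\E f(N_t)\qquad\text{whenever }|f(m)|\le C\e^{C|m|}.
\end{equation}
This limit is standard~\cite{BCG,Ag17}, and we recall the reason. Give each layer $j-i$ the duration $t/n$, so that each position is updated at intervals $2t/n$. Drive the updates by independent marks, pointing up or down with probabilities $(1\pm\kappa)p=(1\pm\kappa)2t/n+O(n^{-2})$. Near the centre the marks converge to Poisson processes of rates $1\pm\kappa$, and $P_-(n/t)\to\rho$.

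With probability tending to one as $R\to\infty$, uniformly in large $n$, there is an unmarked position on each side of the centre within distance $R$. The central height depends only on the data between these two positions, which gives convergence in law. Finally, $|H_{1,n}|/2$ is at most the number of marks at the centre, and every exponential moment of this number is bounded in $n$.

\section{Relationship between the exclusion process and the Cauchy determinant}\label{sec:relation}

Fix a solution $f$ of Eq.~\eqref{rec} and put
\begin{equation}\label{gpm}
g_+=(1+\kappa)\bigl(f(1)-1\bigr),\qquad g_-=(1-\kappa)\bigl(1-f(-1)\bigr).
\end{equation}
These two numbers are arbitrary, and they determine $\lambda=g_+-g_-$ and $f$. For even $n$ we write
\[
\tau_n(a_1,\dots,a_n)=\E f(H_{1,n}/2).
\]

\subsection{Going from the vertex model to a Pfaffian}

For $n=2$ the definition of the model gives $A(a,b)\tau_2(a,b)=A(a,b)+B(a,b)$, where
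\begin{equation}\label{AB}
A(a,b)=\frac{b-a}{a+b},\qquad
B(a,b)=\frac{b-a}{Q(a,b)}\bigl[g_+P_+(a)P_+(b)-g_-P_-(a)P_-(b)\bigr].
\end{equation}
This smallest triangle determines all the others, as we prove in appendix~\ref{app:pf}.

\begin{proposition}\label{prop:pf}
For every even $n$ and every solution $f$ of Eq.~\eqref{rec},
\begin{equation}\label{pf}
\tau_n(a_1,\dots,a_n)\prod_{i<j}A(a_i,a_j)=\Pf\bigl[A(a_i,a_j)+B(a_i,a_j)\bigr]_{1\le i,j\le n}.
\end{equation}
\end{proposition}

For $f=1$ this is Schur's Pfaffian identity.

\subsection{Going from the Pfaffian to a determinant}

Both sides of Eq.~\eqref{pf} vanish when the $a_i$ coincide, and the order of the Pfaffian diverges in the limit~\eqref{conv}. Eq.~\eqref{rankone} lets us deal with both points, provided that $v$ is chosen suitably. Put
\begin{align}
\beta(a)&=B(a,\infty)=\frac{g_+(1-\rho)P_+(a)-g_-\rho P_-(a)}{a+1},\label{beta}\\
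\widehat K(a,b)&=\frac{B(a,b)+\beta(a)+\beta(b)+\beta(a)\beta(b)}{2b}.\label{Khat}
\end{align}
The function $\widehat K$ is holomorphic for $|a|,|b|>2$, infinity included. It vanishes at $b=\infty$. It also vanishes at $a=\infty$, since $B(\infty,b)=-\beta(b)$ and $\beta(\infty)=0$. Let $\mathcal C$ be the positively oriented circle $|a|=3$, with the measure $da/(2\pi i)$.

\begin{proposition}\label{prop:det}
Let $n$ be even and $a_1,\dots,a_n>3$, not necessarily distinct. Define
\[
W(a)=\prod_{k=1}^n\frac{a_k+a}{a_k-a},\qquad J(a,b)=\frac{W(a)W(b)-1}{a+b}.
\]
Then $\tau_n^2=\det(1+J\widehat K)$, where $J$ and $\widehat K$ act as integral operators on $\mathcal C$.
\end{proposition}

\begin{proof}
The kernel $J$ is regular at $a+b=0$ because $W(a)W(-a)=1$. By continuity we may assume that the $a_i$ are distinct. With $v(a)=1+\beta(a)$ we have
\[
A(a,b)+B(a,b)+v(a)v(b)=2b\left[\frac1{a+b}+\widehat K(a,b)\right].
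\]
Cauchy's formula says that $\prod_{i<j}A(a_i,a_j)^2=\det[2a_j/(a_i+a_j)]$. Hence Eqs.~\eqref{pf} and \eqref{rankone} yield
\begin{equation}\label{cauchy}
\tau_n^2=\frac{\det\bigl[C_{ij}+\widehat K(a_i,a_j)\bigr]}{\det[C_{ij}]},\qquad C_{ij}=\frac1{a_i+a_j}.
\end{equation}

Let $u_i(a)=1/(a_i-a)$. In each variable $J$ vanishes at infinity and has only simple poles, located at the $a_i$. Thus $J(a,b)=\sum_{i,j}u_i(a)X_{ij}u_j(b)$ for some matrix $X$. Evaluation at $(a,b)=(-a_k,-a_l)$ gives $C=CXC$, so that $X=C^{-1}$. The Cauchy integral formula for the exterior of $\mathcal C$ gives
\[
\widehat K(a_i,a_j)=\oint_{\mathcal C}\oint_{\mathcal C}u_i(a)\widehat K(a,b)u_j(b)\,\frac{da\,db}{(2\pi i)^2}.
\]
The claim now follows from Eq.~\eqref{cauchy} and $\det(1+UV)=\det(1+VU)$.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{thm:main}
Let $0\le\kappa<1$, $0\le\rho\le1$ and $t>0$. Let $f$ be a solution of Eq.~\eqref{rec} of at most exponential growth. Then
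\begin{equation}\label{main}
\bigl(\E f(N_t)\bigr)^2=\det(1+K)_{L^2(0,2t)},\qquad
K(s,s')=\oint_{\mathcal C}\oint_{\mathcal C}\e^{as+bs'}\widehat K(a,b)\,\frac{da\,db}{(2\pi i)^2},
\end{equation}
where $\widehat K$ is the rational function~\eqref{Khat}.
\end{theorem}

\begin{proof}
Put $a_k=n/t$ in proposition~\ref{prop:det}. Then $W(a)\to\e^{2ta}$ locally uniformly, and therefore
\[
J(a,b)\to\frac{\e^{2t(a+b)}-1}{a+b}=\int_0^{2t}\e^{sa}\e^{sb}\,ds
\]
locally uniformly as well. The Fredholm series converge by Hadamard's inequality. Applying $\det(1+UV)=\det(1+VU)$ to the limit gives the right-hand side of Eq.~\eqref{main}. The left-hand side comes from Eq.~\eqref{conv}.
\end{proof}

\subsection{Distribution of the current}

For $\kappa=0$ and real $\mu$ we may take $f(m)=\e^{\mu m}$, with $g_+=\e^\mu-1$ and $g_-=1-\e^{-\mu}$. The positive square root of Eq.~\eqref{main} is then the moment generating function of $N_t$.

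For $0<\kappa<1$ let $(x;q)_j=\prod_{i=0}^{j-1}(1-xq^i)$ and $\vartheta(w)=\sum_{j\in\Z}q^{j^2}w^j$. Let $\chi$ and $S$ be independent of each other and of the process, with
\[
\PP(\chi=j)=\frac{q^j(q;q)_\infty}{(q;q)_j}\quad(j\ge0),\qquad
\PP(S=j)=\frac{q^{j^2}}{\vartheta(1)}\quad(j\in\Z).
\]
Put $\Phi(m)=\PP(\chi+S\le m)$, which is positive for all $m$.

\begin{corollary}\label{cor:law}
Let $0<\kappa<1$. For $k\in\Z$ let $K_k$ be the kernel~\eqref{main} belonging to $f(m)=\Phi(m-k)/\Phi(-k)$. Then
\begin{equation}\label{law}
d_k:=\PP(N_t-\chi-S\ge k)=\Phi(-k)\sqrt{\det(1+K_k)_{L^2(0,2t)}}.
\end{equation}
The distribution of $N_t$ itself is given by
\begin{equation}\label{invert}
\E\,w^{N_t}=\frac{\vartheta(1)\,(q/w;q)_\infty}{\vartheta(w)\,(q;q)_\infty}\sum_{k\in\Z}(d_k-d_{k+1})w^k,\qquad |w|=1.
\end{equation}
\end{corollary}

\begin{proof}
Euler's identity gives $\E w^\chi=(q;q)_\infty/(qw;q)_\infty$. Hence $\widehat\Phi(w)=\sum_m\Phi(m)w^m$ is a constant multiple of $\vartheta(w)/(w;q)_\infty$ for $0<|w|<1$. From $\vartheta(w)=qw\,\vartheta(q^2w)$ we get $(1-w)(1-qw)\widehat\Phi(w)=qw\,\widehat\Phi(q^2w)$, that is,
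\[
\Phi(m+1)-(1+q)\Phi(m)+q\Phi(m-1)=q^{2m+1}\Phi(m).
\]
So $f$ is a bounded positive solution of Eq.~\eqref{rec} with $\lambda=(1+\kappa)q^{1-2k}$. Since $d_k=\E\Phi(N_t-k)$, theorem~\ref{thm:main} gives Eq.~\eqref{law}. By the triple product identity $\vartheta$ vanishes only at the points $-q^{2j+1}$, none of which lies on the unit circle. Dividing by $\E w^{-\chi-S}$ gives Eq.~\eqref{invert}.
\end{proof}

These formulas also describe a tagged particle. Let $\rho=0$ and let $X_t$ be the position of the particle started at the origin. Then $X_t\ge2j+1$ exactly when the current from $2j$ to $2j+1$ is at least $j+1$. By translation invariance, $\lceil X_t/2\rceil$ has the same law as $N_t$.

\section{Long Time Limit of the Symmetric Process}\label{sec:limit}

For $\kappa=\rho=0$ the kernel simplifies. In terms of the modified Bessel function $I_0$, let
\begin{equation}\label{G}
G(s,s')=\e^{-s-s'}I_0(2\sqrt{ss'}),\qquad \widetilde G(s,s')=2\int_0^{s'}\e^{-2y}G(s,s'-y)\,dy.
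\end{equation}
In appendix~\ref{app:ssep} we show that
\begin{equation}\label{half}
\log\E\,\e^{\mu N_t}=\frac12\log\det\bigl(1+\sinh^2(\mu/2)\,\widetilde G\bigr)_{L^2(0,2t)}+O(1),
\end{equation}
uniformly in $t$ and in small complex $\mu$. There we also derive the following consequence.

\begin{corollary}\label{cor:ssep}
Let $\kappa=0$. Start from the alternating configuration, or from any deterministic configuration with bounded height function $h_0$. Then, for every real $\mu$,
\begin{equation}\label{Lambda}
\lim_{t\to\infty}\frac{\log\E\,\e^{\mu N_t}}{\sqrt t}=\Lambda(\mu):=\frac1{\sqrt2\,\pi}\int_{-\infty}^\infty\log\Bigl(1+\sinh^2(\mu/2)\,\e^{-y^2}\Bigr)dy.
\end{equation}
The variable $N_t/\sqrt t$ satisfies a large deviation principle with speed $\sqrt t$ and rate function $\sup_\mu(\mu x-\Lambda(\mu))$.
\end{corollary}

For Bernoulli data of density $1/2$ the limit is $\sqrt2\,\Lambda(\mu)$, see Refs.~\cite{DG1,IMaS}. Thus Eq.~\eqref{Lambda} is the relation predicted in Ref.~\cite{DG2}. For the alternating configuration the same large deviation principle holds for the rescaled position $X_t/(2\sqrt t)$ of the tagged particle.

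\section{Discussion and Outlook}\label{sec:outlook}

We have determined the finite time law of the current for the alternating exclusion process, for all $0\le\kappa<1$. The recurrence~\eqref{rec} singles out observables whose six-vertex averages deform Schur's Pfaffian. The rank-one identity behind the relation between the Bures and Cauchy ensembles then converts their squares into scalar Fredholm determinants.

Two questions are left open. For $\kappa>0$ we have not carried out the long time analysis of Eq.~\eqref{law}. It would be of interest because it could supply a rate of convergence for the limit theorems of Refs.~\cite{QS,ACH}. For $\kappa=0$ the quenched problem at densities other than $1/2$ is not covered, since our boundary weights put exactly one particle on every pair of sites.

\appendix

\section{Proof of proposition~\ref{prop:sym}}\label{app:sym}

Consider four consecutive steps of the base with labels $(-a,a,-b,b)$. The two outer heights are zero. Exchange the middle labels and then the two left labels, arriving at $(-b,-a,a,b)$. Let $\nu(x,y,z)$ be the resulting weight of the three inner heights.

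If we start instead from the base with labels $(-b,b,-a,a)$, we reach the same order by exchanging the middle labels and then the two right labels. The exchange weights are again $p(a,b)$ and $p(-a,b)$, so the result is the mirror image $\nu(z,y,x)$.

We claim that the two results agree. If $y=\pm2$ then $x=z$, so only $\nu(1,0,-1)=\nu(-1,0,1)$ has to be checked. With $p=p(a,b)$ and $p'=p(-a,b)$,
\[
\nu(\pm1,0,\mp1)=\bigl(1-(1\mp\kappa)p'\bigr)P_\pm(a)P_\mp(b)+(1\pm\kappa)p'\bigl(1-(1\mp\kappa)p\bigr)P_\mp(a)P_\mp(b).
\]
By Eq.~\eqref{id1} this equals
\[
\frac{(a^2-\kappa^2)(b^2-\kappa^2)}{Q(-a,b)Q(a,a)Q(b,b)}
\left[-\ell_\pm(a)\ell_\mp(b)+(1\pm\kappa)\frac{b-a}{Q(a,b)}\ell_\mp(a)\ell_\mp(b)\right].
\]
By Eqs.~\eqref{id3} and \eqref{id4} the two brackets differ by $-D(a-b)-D(b-a)=0$, which proves the claim.

Apply this with $(a,b)=(a_i,a_{i+1})$, and then move all labels $-a_k$ into the left half. The two bases, which differ by the transposition of $a_i$ and $a_{i+1}$, lead to the same distribution of paths. By subsection~\ref{subsec:exchange}, this distribution is obtained from the output of either triangle by exchanges within the two halves. Such exchanges do not alter the distribution of the central height. \qed

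\section{Proof of proposition~\ref{prop:pf}}\label{app:pf}

Both sides of Eq.~\eqref{pf} are continuous in $(\kappa,g_+,g_-)$, so we may assume $\kappa>0$ and $\lambda\neq0$. The induction will run over both parities of $n$. Choose $\zeta$ with $\theta\zeta^2=\lambda$, and set
\[
F(2m)=f(m),\qquad F(2m+1)=\frac{f(m+1)-f(m)}{\zeta q^{m+1/2}}.
\]
Since $1\pm\kappa=\theta q^{\mp1/2}$, Eq.~\eqref{rec} gives, for all $h\in\Z$,
\begin{equation}\label{F1}
F(h+1)-F(h-1)=\zeta q^{h/2}F(h).
\end{equation}
Applying this twice yields
\begin{equation}\label{F2}
(1+\kappa)\bigl(F(h+2)-F(h)\bigr)+(1-\kappa)\bigl(F(h-2)-F(h)\bigr)=\lambda q^hF(h).
\end{equation}

Put $\tau_n=\E F(H_{1,n})$ for all $n\ge0$, and abbreviate $A_{ij}=A(a_i,a_j)$ and $p_{ij}=p(a_i,a_j)$. Let $\Pi_n$ be the Pfaffian of the matrix $[A_{ij}\tau_2(a_i,a_j)]$, bordered for odd $n$ by a last column with entries $\tau_1(a_i)$ and the corresponding last row. Let $\sigma_n=\Pi_n/\prod_{i<j}A_{ij}$.

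We show that $\Delta_n=\tau_n-\sigma_n$ vanishes. This is clear for $n\le2$. Let $n\ge3$ and assume it for all smaller sizes. By proposition~\ref{prop:sym}, $\Delta_n$ is symmetric.

\emph{Step 1: possible poles.} Regard $\Delta_n$ as a function of $a_1$, with the other variables generic. Each of $P_+(a_1),p_{12},\dots,p_{1n}$ enters $\tau_n$ at most linearly. In $\sigma_n$ the apparent poles at $a_1=a_j$ cancel by antisymmetry, and the poles of $\Pi_n$ at $a_1=-a_j$ cancel against those of $A_{1j}$. So $\Delta_n$ has at most simple poles, at the zeros of $Q(a_1,a_1)$ and of $Q(a_1,a_j)$, $j\ge2$. It is bounded at infinity.

\emph{Step 2: zeros.} If $a_1+a_n=0$, then $p_{1n}=0$ and $H_{1,n}=H_{2,n-1}$. By symmetry, $\tau_n=\tau_{n-2}(a_3,\dots,a_n)$ when $a_1+a_2=0$. On this hyperplane only the $(1,2)$ entry of the Pfaffian is singular, and its cofactor is $\Pi_{n-2}$. Since $\tau_2(a,-a)=1$ and $A(a,b)A(-a,b)=1$, we get $\sigma_n=\sigma_{n-2}$ there. Hence $\Delta_n$ vanishes at $a_1=-a_j$ for each $j\ge2$.

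\emph{Step 3: the poles at $Q(a_1,a_1)=0$ cancel.} Condition on all $H_{i,j}$ with $i\ge2$, and put
\[
\varepsilon_j=H_{1,j}-H_{2,j},\qquad \delta_j=H_{2,j}-H_{2,j-1}.
\]
The update rule says that $\varepsilon_j$ copies $\varepsilon_{j-1}$ with probability $(1+\kappa\delta_j)p_{1j}$, and is otherwise reset to $-\delta_j$. So $\varepsilon_n$ depends on $\varepsilon_1=H_{1,1}$ only if no reset occurs. This event has the weight
\[
\prod_{j=2}^n(1+\kappa\delta_j)p_{1j}=q^{-H_{2,n}/2}\prod_{j=2}^n\theta p_{1j}.
\]
Write $P_-(a_1)=1-P_+(a_1)$. By Eq.~\eqref{F1}, the coefficient of $P_+(a_1)$ in $\tau_n$ is
\[
\E\Bigl[q^{-H_{2,n}/2}\bigl(F(H_{2,n}+1)-F(H_{2,n}-1)\bigr)\Bigr]\prod_{j=2}^n\theta p_{1j}
=\zeta\,\tau_{n-1}(a_2,\dots,a_n)\prod_{j=2}^n\theta p_{1j}.
\]

The zeros of $Q(a,a)$ are $a_*=-1+\epsilon\theta$ with $\epsilon=\pm1$. There $Q(a_*,b)=\epsilon\theta(b-a_*)$, so that $\theta p(a_*,b)A(a_*,b)=\epsilon$. If $r$ is the residue of $P_+$ at $a_*$, the induction hypothesis gives
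\begin{equation}\label{res}
\operatorname*{Res}_{a_1=a_*}\Bigl(\tau_n\prod_{i<j}A_{ij}\Bigr)=r\zeta\epsilon^{n-1}\Pi_{n-1}(a_2,\dots,a_n).
\end{equation}
The same computation for sizes two and one shows that the Pfaffian entry $(1,j)$ has residue $r\zeta\epsilon\,\tau_1(a_j)$, and that the border entry $\tau_1(a_1)$ has residue $r\zeta$.

Expand $\Pi_n$ along its first row. For even $n$ the residue is $r\zeta\epsilon\,\Pi_{n-1}$. For odd $n$ the entries $(1,j)$ with $j\le n$ contribute a Pfaffian with two proportional rows, which vanishes, and the border entry contributes $r\zeta\,\Pi_{n-1}$. Both results agree with Eq.~\eqref{res}.

Steps 1 to 3 show that $\Delta_n\prod_{j\ge2}Q(a_1,a_j)$ is a polynomial in $a_1$ of degree at most $n-1$ which vanishes at $-a_2,\dots,-a_n$. Thus $\Delta_n/\prod_{i<j}p_{ij}$ does not depend on $a_1$. By symmetry,
\begin{equation}\label{const}
\Delta_n=c\prod_{i<j}p_{ij}
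\end{equation}
with a constant $c$.

\emph{Step 4: the constant.} Denote by $[\,\cdot\,]$ multiplication by $Q(a_1,a_2)$ followed by restriction to a generic point of the curve $Q(a_1,a_2)=0$. On this curve Eqs.~\eqref{id2} and \eqref{id3} imply
\[
P_+(a_1)P_+(a_2)=P_-(a_1)P_-(a_2),\qquad A(a_1,\kappa)A(a_2,\kappa)=q^{-1}.
\]
The first relation and Eq.~\eqref{F2} give
\begin{equation}\label{shift}
\bigl[\E F(h+H_{1,2})\bigr]=q^hF(h)\,[\tau_2(a_1,a_2)].
\end{equation}

We have $P_+(\kappa)=1$ and $(1+\kappa)p(\kappa,b)=1$. If the first parameter equals $\kappa$, the chain in step 3 therefore starts at $+1$ and stays there. By symmetry, any parameter equal to $\kappa$ may be deleted at the price of adding one to the height. Hence at $a_3=\dots=a_n=\kappa$ Eq.~\eqref{shift} yields
\[
[\tau_n]=q^{n-2}F(n-2)\,[\tau_2].
\]

In the Pfaffian only the $(1,2)$ entry has a pole on the curve. By induction,
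\[
[\sigma_n]=[\tau_2]\,\frac{\tau_{n-2}(a_3,\dots,a_n)}{\prod_{j\ge3}A_{1j}A_{2j}}.
\]
At $a_3=\dots=a_n=\kappa$ this is also $q^{n-2}F(n-2)[\tau_2]$. Since $[\prod_{i<j}p_{ij}]$ does not vanish there, $c=0$ in Eq.~\eqref{const}. \qed

\section{Proof of corollary~\ref{cor:ssep}}\label{app:ssep}

Two height functions driven by the same marks stay ordered, and the dynamics commutes with adding an even constant. A bounded change of $h_0$ therefore changes $N_t$ by a bounded amount. So it suffices to treat $\kappa=\rho=0$.

\emph{Step 1: the kernel.} Put $\zeta=2\sinh(\mu/2)$ and $\omega=\zeta^2/4$. Let $f_\pm$ solve Eq.~\eqref{rec} with $\lambda=\zeta^2$ and $g_+=\pm\zeta$. These solutions grow at most exponentially. Comparing the values at $m=0,1$ gives
\begin{equation}\label{comb}
\e^{\mu m}=\tfrac12(1+\e^{\mu/2})f_+(m)+\tfrac12(1-\e^{\mu/2})f_-(m).
\end{equation}
Now $P_-(a)=1/(a+2)$ and $\beta(a)=\pm\zeta/(a+2)$, while
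\[
B(a,b)=\frac{b-a}{(a+2)(b+2)}\left(\pm\zeta+\frac{\zeta^2}{Q(a,b)}\right).
\]
Using $Q(a,b)+b-a=b(a+2)$ we find
\[
\widehat K(a,b)=\pm\frac{\zeta}{(a+2)b}+\frac{2\omega}{(b+2)Q(a,b)}.
\]
The function $1/Q=\sum_{k\ge0}[(a+1)(b+1)]^{-k-1}$ is the Laplace transform of $G$. Hence $K(s,s')=\pm\zeta\e^{-2s}+\omega\widetilde G(s,s')$.

Since $\int_0^\infty G(s,s')\,ds=1$, the operator $\widetilde G$ has norm at most one on $L^1(0,2t)$. For $|\omega|<1$, theorem~\ref{thm:main} therefore gives
\[
\bigl(\E f_\pm(N_t)\bigr)^2=\det(1+\omega\widetilde G)\,(1\pm\zeta m_t),
\]
where $m_t$ is the integral over $(0,2t)$ of $(1+\omega\widetilde G)^{-1}\e^{-2s}$. It satisfies $|m_t|\le1/(2-2|\omega|)$.

On a small disc around $\mu=0$, independent of $t$, both factors are holomorphic and nonzero. We take the square roots which equal one at $\mu=0$ and insert them in Eq.~\eqref{comb}:
\[
\E\,\e^{\mu N_t}=\sqrt{\det(1+\omega\widetilde G)}\;
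\frac{(1+\e^{\mu/2})\sqrt{1+\zeta m_t}+(1-\e^{\mu/2})\sqrt{1-\zeta m_t}}2.
\]
The last factor is $1+O(\mu)$ uniformly in $t$. This proves Eq.~\eqref{half}.

\emph{Step 2: the traces.} Substitute $s=r^2$. The kernel becomes $\Gamma(r,r')=2r'\widetilde G(r^2,r'^2)$ on the interval $(0,\sqrt{2t})$. We have
\[
G(r^2,r'^2)=\e^{-(r-r')^2}\e^{-2rr'}I_0(2rr').
\]
The inequalities $\e^{-x}I_0(x)\le C(1+x)^{-1/2}$ and $r^2\le2rr'+(r-r')^2$ bound this by $C\e^{-2|r-r'|}/(1+r)$. Because $|\sqrt{r'^2-y}-r'|\le\sqrt y$, a bound of the same form holds for $\widetilde G(r^2,r'^2)$. Together with $\e^{-x}I_0(x)\sim(2\pi x)^{-1/2}$ this gives
\[
0\le\Gamma(r,r')\le C\e^{-|r-r'|},\qquad\lim_{r\to\infty}\Gamma(r,r+x)=\pi^{-1/2}\e^{-x^2}.
\]

In the $k$-fold integral for $\tr\widetilde G^k$ use the variables $r_1/\sqrt{2t}$ and $r_{j+1}-r_j$. The bound shows that $\tr\widetilde G^k\le(2C)^k\sqrt{2t}$. By dominated convergence, $\tr\widetilde G^k/\sqrt{2t}$ tends to the value at zero of the $k$-fold convolution of $\pi^{-1/2}\e^{-x^2}$, which is $(\pi k)^{-1/2}$. Expanding the logarithm in Eq.~\eqref{half} we obtain, uniformly on a small disc,
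\begin{equation}\label{local}
\frac{\log\E\,\e^{\mu N_t}}{\sqrt t}\longrightarrow\frac1{\sqrt{2\pi}}\sum_{k\ge1}\frac{(-1)^{k-1}\omega^k}{k^{3/2}}=\Lambda(\mu).
\end{equation}
In particular the mean and the variance of $N_t$ are $O(\sqrt t)$.

\emph{Step 3: all real $\mu$.} We use a result of Borcea, Br\"and\'en and Liggett~\cite{BBL,Li}. For the symmetric exclusion process on a finite graph with a deterministic initial state, the number of particles in any fixed set at time $t$ is distributed as a sum of independent Bernoulli variables.

On a finite segment the current is such a sum minus a constant. Let $\pi_j$ be the Bernoulli parameters and $\varphi(\mu)=\log\E\,\e^{\mu N_t}$. Then $\varphi$ is holomorphic in the strip $|\operatorname{Im}\mu|<\pi$, and
\[
|\varphi''(\mu)|=\left|\sum_j\frac{\pi_j(1-\pi_j)\e^\mu}{(1-\pi_j+\pi_j\e^\mu)^2}\right|
\le\frac{|\e^\mu|\operatorname{Var}N_t}{\operatorname{dist}(0,[1,\e^\mu])^2}.
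\]
As the segment grows, the moment generating functions converge locally uniformly, by the coupling through marks of subsection~\ref{subsec:asep}. By Hurwitz's theorem, holomorphy and the bound persist on $\Z$.

Hence the functions $\varphi/\sqrt t$, $t\ge1$, are locally uniformly bounded in the strip. The function $\Lambda$ is holomorphic there too, so Vitali's theorem extends Eq.~\eqref{local} to the whole strip. This proves Eq.~\eqref{Lambda}. Since $\Lambda$ is finite and differentiable on $\mathbb R$, the G\"artner--Ellis theorem gives the large deviation principle. \qed

\begin{thebibliography}{99}

\bibitem{Ag17} A. Aggarwal, \emph{Convergence of the stochastic six-vertex model to the ASEP}, Math. Phys. Anal. Geom. \textbf{20} (2017).

\bibitem{Ag18} A. Aggarwal, \emph{Current fluctuations of the stationary ASEP and six-vertex model}, Duke Math. J. \textbf{167} (2018).

\bibitem{ACH} A. Aggarwal, I. Corwin and M. Hegde, \emph{KPZ fixed point convergence of the ASEP and stochastic six-vertex models}, preprint (2024).

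\bibitem{BBCW} G. Barraquand, A. Borodin, I. Corwin and M. Wheeler, \emph{Stochastic six-vertex model in a half-quadrant and half-line open asymmetric simple exclusion process}, Duke Math. J. \textbf{167} (2018).

\bibitem{BGS} M. Bertola, M. Gekhtman and J. Szmigielski, \emph{The Cauchy two-matrix model}, Comm. Math. Phys. \textbf{287} (2009).

\bibitem{BZ} E. Bisi and N. Zygouras, \emph{Point-to-line polymers and orthogonal Whittaker functions}, Trans. Amer. Math. Soc. \textbf{371} (2019), arXiv:1703.07337.

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem{BCG} A. Borodin, I. Corwin and V. Gorin, \emph{Stochastic six-vertex model}, Duke Math. J. \textbf{165} (2016).

\bibitem{BFPS} A. Borodin, P. L. Ferrari, M. Pr\"ahofer and T. Sasamoto, \emph{Fluctuation properties of the TASEP with periodic initial configuration}, J. Stat. Phys. \textbf{129} (2007).

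\bibitem{CLD} P. Calabrese and P. Le Doussal, \emph{Exact solution for the Kardar--Parisi--Zhang equation with flat initial conditions}, Phys. Rev. Lett. \textbf{106} (2011), arXiv:1104.1993.

\bibitem{DG1} B. Derrida and A. Gerschenfeld, \emph{Current fluctuations of the one dimensional symmetric simple exclusion process with step initial condition}, J. Stat. Phys. \textbf{136} (2009).

\bibitem{DG2} B. Derrida and A. Gerschenfeld, \emph{Current fluctuations in one dimensional diffusive systems with a step initial density profile}, J. Stat. Phys. \textbf{137} (2009).

\bibitem{FK} P. J. Forrester and M. Kieburg, \emph{Relating the Bures measure to the Cauchy two-matrix model}, Comm. Math. Phys. \textbf{342} (2016).

\bibitem{GS} L.-H. Gwa and H. Spohn, \emph{Six-vertex model, roughened surfaces, and an asymmetric spin Hamiltonian}, Phys. Rev. Lett. \textbf{68} (1992).

\bibitem{He} J. He, \emph{Boundary current fluctuations for the half-space ASEP and six-vertex model}, Proc. London Math. Soc. \textbf{128} (2024).

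\bibitem{IMaS} T. Imamura, K. Mallick and T. Sasamoto, \emph{Distribution of a tagged particle position in the one-dimensional symmetric simple exclusion process with two-sided Bernoulli initial condition}, Comm. Math. Phys. \textbf{384} (2021).

\bibitem{IMuS} T. Imamura, M. Mucciconi and T. Sasamoto, \emph{Solvable models in the KPZ class: approach through periodic and free boundary Schur measures}, arXiv:2204.08420.

\bibitem{Ku} G. Kuperberg, \emph{Symmetry classes of alternating-sign matrices under one roof}, Ann. of Math. \textbf{156} (2002).

\bibitem{Lee} E. Lee, \emph{Distribution of a particle's position in the ASEP with the alternating initial condition}, J. Stat. Phys. \textbf{140} (2010).

\bibitem{Li} T. M. Liggett, \emph{Distributional limits for the symmetric exclusion process}, Stochastic Process. Appl. \textbf{119} (2009).

\bibitem{OQR16} J. Ortmann, J. Quastel and D. Remenik, \emph{Exact formulas for random growth with half-flat initial data}, Ann. Appl. Probab. \textbf{26} (2016).

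\bibitem{OQR17} J. Ortmann, J. Quastel and D. Remenik, \emph{A Pfaffian representation for flat ASEP}, Comm. Pure Appl. Math. \textbf{70} (2017).

\bibitem{QS} J. Quastel and S. Sarkar, \emph{Convergence of exclusion processes and the KPZ equation to the KPZ fixed point}, J. Amer. Math. Soc. \textbf{36} (2023).

\bibitem{Sa} T. Sasamoto, \emph{Spatial correlations of the 1D KPZ surface on a flat substrate}, J. Phys. A \textbf{38} (2005).

\bibitem{SV} S. Sethuraman and S. R. S. Varadhan, \emph{Large deviations for the current and tagged particle in 1D nearest-neighbor symmetric simple exclusion}, Ann. Probab. \textbf{41} (2013).

\bibitem{Sk} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988).

\bibitem{TW} C. A. Tracy and H. Widom, \emph{A Fredholm determinant representation in ASEP}, J. Stat. Phys. \textbf{132} (2008).

\end{thebibliography}

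\end{document}
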